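\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large\bf THE EXACT H\"OLDER EXPONENT\\[6pt]
OF REFLECTING HISTORICAL PATHS\\[6pt]
OF SUPER-BROWNIAN MOTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} Burdzy and Le Gall constructed a super-Brownian motion on the line whose historical paths reflect from each other. They bounded the increments of these paths over time $h$ by $h^{3/4-\gamma}$ wherever the population density is positive, and conjectured that $h^{3/4}$ is the true order. We prove the conjecture, with a lower bound that holds simultaneously for all paths and all times of positive density. At a fixed time the rescaled path converges to a fractional Brownian motion of Hurst index $3/4$ and obeys a law of the iterated logarithm. We also compute the $4/3$-variation of the paths. These results follow from an almost sure approximation of all the paths by a single Gaussian field.
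\end{quote}

\section{Introduction}

For a Polish space $E$, let $M(E)$ be the space of finite measures on $E$ with the weak topology, and write $\nu(f)=\int f\,\dd\nu$. Put $C_t=C([0,t],\R)$ and $\cW=\bigcup_{t\ge0}C_t$. A path $w\in C_t$ has lifetime $\zeta(w)=t$. We give $\cW$ the metric
$$|\zeta(w)-\zeta(w')|+\sup_{r\ge0}|w(r\wedge\zeta(w))-w'(r\wedge\zeta(w'))|.$$
Consider particles of mass $\varepsilon$ that move as independent linear Brownian motions. At rate $1/\varepsilon$ each particle is replaced by zero or two particles with equal probabilities. Suppose that the initial mass distributions converge to a non-zero compactly supported measure $\mu$, and that their supports converge to $\supp\mu$ in the Hausdorff metric. As $\varepsilon\to0$, the mass distribution converges to a \emph{super-Brownian motion} $X$. For $t>0$ we have $X_t(\dd y)=u(t,y)\dd y$ with a jointly continuous density $u$; see Konno and Shiga \cite{KS} and Reimers \cite{R}.

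Now let the particles exchange labels when they meet, so that their order is preserved. This leaves the mass distribution unchanged but alters the genealogy. Let $Y^\varepsilon_t\in M(\cW)$ give mass $\varepsilon$ to the ancestral path of each particle alive at time $t$ in the reflected system. Burdzy and Le Gall \cite[Theorem 1.1]{BL} proved that the laws of $Y^\varepsilon$ are tight as $\varepsilon\to0$ and that every limit process $Y$ is continuous. Uniqueness of the limit was established by Burdzy and Mytnik \cite{BM}. We call the elements of $\cS=\bigcup_{t>0}\supp Y_t$ the \emph{reflecting historical paths}. For $w\in\cS$ we write
$$\rho_w(r)=u(r,w(r)),\qquad U(w)=\{r\in(0,\zeta(w)):\rho_w(r)>0\}.$$
The set $U(w)$ is open and has full Lebesgue measure in $(0,\zeta(w))$.

Reflection makes the paths smoother than Brownian paths. By \cite[Theorem 1.2]{BL}, almost surely
\begin{equation}\label{1.1}
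\lim_{h\downarrow0}h^{-3/4+\gamma}|w(r+h)-w(r)|=0,\qquad w\in\cS,\ r\in U(w),\ \gamma>0.
\end{equation}
Directly after that theorem, Burdzy and Le Gall conjectured that $h^{3/4}$ is the typical size of the oscillation, and noted that they had no lower bound. We know of no later lower bound. One difficulty is that a reflecting path has no autonomous dynamics. It is pushed by the surrounding population, and it belongs to $\cS$ only because its descendants survive.

The purpose of this paper is to prove the conjecture and to identify the local behavior of the paths. We show that, for an absolute constant $c>0$, almost surely
\begin{equation}\label{1.2}
\limsup_{h\downarrow0}h^{-3/4}|w(r+h)-w(r)|\ge c\,\rho_w(r)^{-1/2},\qquad w\in\cS,\ r\in U(w).
\end{equation}
Thus the exponent in (\ref{1.1}) is sharp at every point to which that estimate applies. We also reduce the factor $h^{-\gamma}$ in the upper bound to $\sqrt{\log(1/h)}$. Near a fixed time $r$, the path behaves like $\kappa\rho_w(r)^{-1/2}$ times a standard fractional Brownian motion of Hurst index $3/4$, where
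\begin{equation}\label{1.3}
\kappa^2=\frac{2}{3\sqrt{2\pi}}.
\end{equation}
This is made precise by a functional limit theorem, a law of the iterated logarithm and a formula for the $4/3$-variation. Like (\ref{1.1}), our results say nothing about the null set of times at which $\rho_w$ vanishes.

The proof compares the displacement of a path with the net current of mass through a fixed site. For systems without branching this comparison goes back to Harris \cite{H}, and it leads to the Hurst index $1/4$; see D\"urr et al.\ \cite{DGL}. With branching, the mass to the left of a path is no longer conserved, and over time $h$ it fluctuates by $h^{1/2}$. This is much larger than the current, which is of order $h^{3/4}$. However, the mass to the left of a nearby fixed site is driven by almost the same branching noise, and the two noises cancel up to order $h^{7/8}$. The bracket identity behind this cancellation is of the kind used by Dawson and Li \cite{DL} and Xiong \cite{X} to prove pathwise uniqueness. We then approximate the current by a Gaussian field by freezing the noise coefficient, a familiar device for stochastic heat equations; see e.g.\ \cite{FKM} and \cite{PT}.

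Section 2 derives a martingale problem for $Y$ and its first consequences. The Gaussian approximation is proved in Section 3, and (\ref{1.2}) is deduced from it in Section 4. Section 5 treats fixed times, and Section 6 the $4/3$-variation.

\section{Preliminaries}

Let $p_t$ and $P_t$ be the Brownian transition density and semigroup. Write $\pi_sw$ for the restriction of $w$ to $[0,s]$, and $\|\cdot\|_p$ for the norm of $L^p(\bP)$. The constant $C$ may change from line to line. Throughout, $Y$ is a limit in law of $Y^\varepsilon$ along some sequence, $(\cF_t)$ is its augmented filtration, and $X_t$ is the image of $Y_t$ under $w\mapsto w(t)$. The measure $Y_t$ is carried by $C_t$.

\begin{lemma}\label{L2.1}
{\rm(i)} Almost surely, for every $t$, any two paths $w,w'\in\supp Y_t$ satisfy $w\le w'$ or $w'\le w$ on $[0,t]$.

{\rm(ii)} For $\varphi\in C_b^2(\R)$, the process
$M_t(\varphi)=X_t(\varphi)-\mu(\varphi)-\frac12\int_0^tX_v(\varphi'')\dd v$
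is a continuous $L^2$-martingale with $\dd\langle M(\varphi)\rangle_t=X_t(\varphi^2)\dd t$. It therefore extends to an orthogonal martingale measure $M(\dd t,\dd y)$.

{\rm(iii)} For $s\ge0$ and bounded Borel functions $\Phi$ on $C_s$ and $\varphi$ on $\R$, the process $Z_t(\Phi)=Y_t(\Phi\circ\pi_s)$, $t\ge s$, is a continuous $L^2$-martingale, and
\begin{equation}\label{2.1}
\begin{split}
\dd\langle Z(\Phi)\rangle_t&=Z_t(\Phi^2)\,\dd t,\\
\dd\langle Z(\Phi),M(\varphi)\rangle_t&=\Big(\int\Phi(\pi_sw)\varphi(w(t))Y_t(\dd w)\Big)\dd t.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The pairs of paths whose difference takes both signs form an open set $O\subset\cW^2$. Hence $\{\nu:(\nu\otimes\nu)(O)=0\}$ is closed in $M(\cW)$. Each $Y^\varepsilon$ takes its values in this set, so $Y$ does too. This gives (i).

Next let $\Phi$ be bounded and continuous, and let $\varphi\in C^2_b(\R)$. Define $Z^\varepsilon$, $X^\varepsilon$ and $M^\varepsilon$ from $Y^\varepsilon$ in the same way. After time $s$, the process $Z^\varepsilon(\Phi)$ changes only at branching times. When the reflected particle with ancestral path $w$ branches at time $t$, the pair $(Z^\varepsilon(\Phi),M^\varepsilon(\varphi))$ jumps by $\pm\varepsilon(\Phi(\pi_sw),\varphi(w(t)))$. Each sign occurs at rate $1/(2\varepsilon)$. Thus both processes are martingales, their predictable brackets satisfy (\ref{2.1}), and
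$$\dd\langle M^\varepsilon(\varphi)\rangle_t=X^\varepsilon_t(\varphi^2+\varepsilon(\varphi')^2)\dd t.$$
The moments of $\sup_{t\le T}X^\varepsilon_t(1)$ are bounded uniformly in $\varepsilon$. All the integrands are bounded continuous functions of the path, and $Y$ is continuous. The martingale identities therefore pass to the limit. By Doob's inequality they are preserved under bounded pointwise convergence of $\Phi$ and $\varphi$, which gives the Borel case.
\end{proof}

We shall use the following standard facts about super-Brownian motion; see \cite{KS} and Perkins \cite[Sections II.5, III.3 and III.4]{P}. The variable $\sup_{t\le T}X_t(1)$ has all moments. For bounded Borel $\varphi$ and $\sigma\le t$,
\begin{equation}\label{2.2}
X_t(\varphi)=X_\sigma(P_{t-\sigma}\varphi)+\int_\sigma^t\!\!\int P_{t-v}\varphi(y)M(\dd v,\dd y).
\end{equation}
For $0<a<b$ and $p\ge1$ there is a constant $C$ such that
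\begin{equation}\label{2.3}
\|u(t,y)\|_p\le C,\qquad\|u(t,y)-u(s,z)\|_p\le C(|t-s|^{1/4}+|y-z|^{1/2})
\end{equation}
for $s,t\in[a,b]$ and $y,z\in\R$. In particular, $u$ is almost surely locally H\"older continuous of order $1/5$ on $(0,\infty)\times\R$.

For $0<s\le t$ and $z\in\R$, set
$$F_t(z)=X_t((-\infty,z]),\qquad N^{s,z}_t=Y_t\{w:w(s)\le z\}.$$
So $N_t^{s,z}$ is the mass descending from the population to the left of $z$ at time $s$.

\begin{lemma}\label{L2.2}
Almost surely, for all $0<s\le t$ and $z\in\R$, the restriction of $Y_t$ to $\{w(s)\le z\}$ is mapped by $w\mapsto w(t)$ to the restriction of $X_t$ to a left half-line. For $w\in\supp Y_t$,
\begin{equation}\label{2.4}
z<w(s)\le z'\quad\Longrightarrow\quad N_t^{s,z}\le F_t(w(t))\le N_t^{s,z'}.
\end{equation}
Moreover, for fixed $s,z$ and $y\in[-\infty,\infty]$,
\begin{equation}\label{2.5}
\dd\big\langle N^{s,z}-M(1_{(-\infty,y]})\big\rangle_t=|N^{s,z}_t-F_t(y)|\,\dd t,\qquad t\ge s.
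\end{equation}
\end{lemma}

\begin{proof}
If $w,w'\in\supp Y_t$ and $w(s)\le z<w'(s)$, then $w(t)\le w'(t)$ by Lemma \ref{L2.1}(i). Since $X_t$ has no atoms, the first two assertions follow. By (\ref{2.1}) and the first assertion, the bracket in (\ref{2.5}) has density
$N_t^{s,z}-2\min\{N_t^{s,z},F_t(y)\}+F_t(y)$.
\end{proof}

\begin{lemma}\label{L2.3}
Fix $0<s\le t$, and let $\pi_sY_t$ be the image of $Y_t$ under $\pi_s$. Almost surely, $\pi_sw\in\supp(\pi_sY_t)$ for every $w\in\cS$ with $\zeta(w)\ge t$. If $s<t$, this support is a finite set, and its cardinality $K_{s,t}$ satisfies
\begin{equation}\label{2.6}
\bE K_{s,t}\le2\mu(1)/(t-s).
\end{equation}
\end{lemma}

\begin{proof}
Take a countable base $\{O_i\}$ of $C_s$ and bounded continuous functions $\Phi_i\ge0$ with $\{\Phi_i>0\}=O_i$. If the non-negative martingale $Z(\Phi_i)$ vanishes at time $t$, it vanishes at all later times. This proves the first assertion.

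For a Borel set $A\subset C_s$, (\ref{2.1}) shows that $Z(1_A)$ is a Feller branching diffusion. Hence
$$\bP\{Z_t(1_A)>0\mid\cF_s\}=1-e^{-2Y_s(A)/(t-s)}\le2Y_s(A)/(t-s).$$
The expected number of cells of a finite Borel partition charged by $\pi_sY_t$ is therefore at most $2\mu(1)/(t-s)$. Apply monotone convergence to a refining sequence of finite partitions that separates points.
\end{proof}

Although it is not needed later, we note that the martingale problem determines $Y$ from $X$. This also recovers the uniqueness in law proved in \cite{BM}. The argument is that of Yamada and Watanabe, as used in \cite{DL} and \cite{X}.

\begin{theorem}\label{T2.4}
For every $t$, the measure $Y_t$ is almost surely a function of $(X_v)_{v\le t}$. The law of $Y$ depends only on $\mu$.
\end{theorem}

\begin{proof}
By Lemma \ref{L2.1}(i), the traces on $\supp Y_t$ of the sets $\{w(s)\le z\}$ are ordered by inclusion. Thus
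$$Y_t\{w(s_1)\le z_1,\dots,w(s_k)\le z_k\}=\min_iN_t^{s_i,z_i},$$
and it suffices to recover $N=N^{s,z}$ from $X$.

Let $t_k=s+kh$ and $L_s=F_s(z)$. Given $L_{t_k}$, let $y_k\in[-\infty,\infty]$ be the least point with $F_{t_k}(y_k)=(L_{t_k}\vee0)\wedge X_{t_k}(1)$. Set
$$L_t=L_{t_k}+M((t_k,t]\times(-\infty,y_k]),\qquad t_k<t\le t_{k+1}.$$
Since $0\le N\le X(1)$, we have $|N_{t_k}-F_{t_k}(y_k)|\le|N_{t_k}-L_{t_k}|$. After time $t_k$, identity (\ref{2.5}) remains valid for the $\cF_{t_k}$-measurable level $y_k$. It gives $\dd\langle N-L\rangle_t\le(|N_t-L_t|+e_t)\dd t$, where
$$e_t=2|N_t-N_{t_k}|+|L_t-L_{t_k}|+\sup_y|F_t(y)-F_{t_k}(y)|.$$
The first two terms have means $O(h^{1/2})$. The map $t\mapsto F_t$ is continuous in the supremum norm for $t>0$, because $X$ is weakly continuous and has no atoms. Hence $\int_s^t\bE e_v\dd v\to0$ as $h\to0$.

For $\eta>0$ choose $\psi\in C^2(\R)$ with bounded first and second derivatives such that $|x|-\eta\le\psi(x)\le|x|$ and $0\le|x|\psi''(x)\le\eta$. It\^o's formula yields
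$$\bE|N_t-L_t|\le\eta+\eta(t-s)+\|\psi''\|_\infty\int_s^t\bE e_v\dd v.$$
So $L_t\to N_t$ in $L^1$ as $h\to0$. As $L$ is constructed from $X$ by a fixed rule, both assertions follow.
\end{proof}

\section{Gaussian approximation of reflecting paths}

Enlarge the probability space and the filtration by an independent white noise $W'$ on $\R\times\R$, whose restriction to negative times is $\cF_0$-measurable. The results of Section 2 remain valid. Define $W=u^{-1/2}M$ on $\{(v,y):v>0,\ u(v,y)>0\}$, and $W=W'$ elsewhere. Then $W$ is a white noise with respect to $(\cF_t)$, and $M=\sqrt u\,W$ at positive times.

Let $k_v=1_{(-\infty,0]}-P_v1_{(-\infty,0]}$ for $v>0$, and $k_v=0$ for $v\le0$. For $v>0$ and $y\neq0$ we have $k_v(y)=\frac12\int_0^vp_q'(y)\dd q$. By scaling, $\int p_q'(y)^2|y|^\beta\dd y=Cq^{(\beta-3)/2}$. Minkowski's inequality then gives, for $\beta\in\{0,1/2\}$ and $h>0$,
\begin{equation}\label{3.1}
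\int(k_{v+h}-k_v)^2(y)|y|^\beta\dd y\le Ch^2(v+2h)^{(\beta-3)/2},\qquad v\ge-h.
\end{equation}
We may therefore define a centered Gaussian field by
\begin{equation}\label{3.2}
G(s,t;z)=\int_\R\int_\R(k_{t-v}-k_{s-v})(y-z)W(\dd v,\dd y),\qquad s,t\ge0,\ z\in\R.
\end{equation}
The variable $G(s,t;z)=G(0,t;z)-G(0,s;z)$ is $\cF_{s\vee t}$-measurable.

Up to a constant of modulus one, the Fourier transform of $k_v$ is $(1-e^{-\lambda v})/\xi$, where $\lambda=\xi^2/2$. Also
$$\int_0^h(1-e^{-\lambda v})^2\dd v+(1-e^{-\lambda h})^2\int_0^\infty e^{-2\lambda v}\dd v=\int_0^h(1-e^{-\lambda v})\dd v.$$
With $h=|t-s|$, Plancherel's formula now gives
\begin{equation}\label{3.3}
\bE[G(s,t;z)G(s,t;z')]=\frac12\int_0^h\dd v\int_0^vp_q(z-z')\dd q.
\end{equation}
Since $\int_0^\infty(p_q(0)-p_q(x))\dd q=|x|$, it follows that
\begin{equation}\label{3.4}
\bE[G(s,t;z)^2]=\kappa^2h^{3/2},\qquad\bE[(G(s,t;z)-G(s,t;z'))^2]\le h|z-z'|.
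\end{equation}
Thus $t\mapsto\kappa^{-1}G(0,t;z)$ is a standard fractional Brownian motion of index $3/4$ for each $z$. By Kolmogorov's criterion we can and do take $G$ locally H\"older continuous of order $1/3$ in all its variables.

\begin{theorem}\label{T3.1}
Almost surely, for every $w\in\cS$ and every compact interval $I\subset U(w)$ there is $C<\infty$ such that
\begin{equation}\label{3.5}
\big|w(t)-w(s)-\rho_w(r)^{-1/2}G(s,t;w(r))\big|\le C\delta^{4/5}
\end{equation}
whenever $\delta>0$ and $r,s,t\in I$ are within distance $\delta$ of one another.
\end{theorem}

The proof rests on three lemmas. The first concerns the net current through $z$ from left to right,
$$J(s,t;z)=F_s(z)-F_t(z)+M((s,t]\times(-\infty,z]).$$

\begin{lemma}\label{L3.2}
For $0<a<b$ and $p\ge2$ there is $C$ such that
$$\big\|J(s,t;z)-u(s,z)^{1/2}G(s,t;z)\big\|_p\le C(t-s)^{5/6},\qquad a\le s\le t\le b,\ z\in\R.$$
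Consequently $\|J(s,t;z)\|_p\le C(t-s)^{3/4}$.
\end{lemma}

\begin{proof}
Put $h=t-s$, $\tau=h^{2/3}$ and $\sigma=a/2$. The variables involved have bounded moments, so we may assume $\tau\le1\wedge\sigma$. Write $g(v,y)=(k_{t-v}-k_{s-v})(y-z)$. Applying (\ref{2.2}) to $\varphi=1_{(-\infty,z]}$ at times $s$ and $t$, we obtain
\begin{equation}\label{3.6}
J(s,t;z)=X_\sigma(g(\sigma,\cdot))+\int_\sigma^t\!\!\int g(v,y)u(v,y)^{1/2}W(\dd v,\dd y).
\end{equation}
Since $|p_q'|\le C/q$, the first term has norm at most $Ch$. From (\ref{3.1}) and (\ref{3.4}),
\begin{equation}\label{3.7}
\iint g^2=\kappa^2h^{3/2},\qquad\iint g^2|y-z|^{1/2}\le Ch^{7/4},\qquad\int_{-\infty}^{s-\tau}\!\!\int g^2\le Ch^2\tau^{-1/2}.
\end{equation}
For predictable $f$, the inequalities of Burkholder and Minkowski give $\|\iint f\,\dd W\|_p^2\le C\iint\|f\|_p^2$. So the part of the integral in (\ref{3.6}) over $v\le s-\tau$ has norm at most $Ch\tau^{-1/4}$. The same bound holds for $G(s,t;z)-G'$, where $G'=\int_{s-\tau}^t\int g\,\dd W$.

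By (\ref{2.3}) and the inequality $|\sqrt x-\sqrt{x'}|^2\le|x-x'|$,
$$\|u(v,y)^{1/2}-u(s-\tau,z)^{1/2}\|_p^2\le C(\tau^{1/4}+|y-z|^{1/2}),\qquad s-\tau\le v\le t.$$
As $u(s-\tau,z)$ is $\cF_{s-\tau}$-measurable, (\ref{3.7}) shows that the rest of the integral in (\ref{3.6}) differs from $u(s-\tau,z)^{1/2}G'$ by at most $Ch^{3/4}\tau^{1/8}$ in $L^p$. Finally, the same estimates in $L^{2p}$ and H\"older's inequality give
$$\|u(s-\tau,z)^{1/2}G'-u(s,z)^{1/2}G(s,t;z)\|_p\le C(h\tau^{-1/4}+h^{3/4}\tau^{1/8}).$$
Both $h\tau^{-1/4}$ and $h^{3/4}\tau^{1/8}$ equal $h^{5/6}$.
\end{proof}

\begin{lemma}\label{L3.3}
In the same range of parameters,
$$\big\|N_t^{s,z}-F_t(z)-u(s,z)^{1/2}G(s,t;z)\big\|_p\le C(t-s)^{5/6}.$$
\end{lemma}

\begin{proof}
For $v\ge s$ let $D_v=N_v^{s,z}-F_v(z)$. Since $N_s^{s,z}=F_s(z)$, we have $D_v=J(s,v;z)+R_v$, where
$$R_v=N_v^{s,z}-N_s^{s,z}-M((s,v]\times(-\infty,z]).$$
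By (\ref{2.5}), $R$ is a continuous martingale with $R_s=0$ and $\dd\langle R\rangle_v=|D_v|\dd v$. Put $h=t-s$ and $d=\sup_{s\le v\le t}\|D_v\|_p$, which is finite because $|D_v|\le X_v(1)$. Burkholder's inequality gives $\|R_v\|_p\le C(hd)^{1/2}$ for $v\le t$. By Lemma \ref{L3.2},
$$d\le Ch^{3/4}+C(hd)^{1/2}.$$
Therefore $d\le Ch^{3/4}$, and so $\|R_t\|_p\le Ch^{7/8}$. A second application of Lemma \ref{L3.2} finishes the proof.
\end{proof}

From now on, the \emph{grid} associated with $\delta=2^{-n}$ is $\delta^4\mathbb Z$, both in time and in space. On a compact set, rounding the arguments of $G$ down to the grid changes its value by $O(\delta^{4/3})$.

\begin{lemma}\label{L3.4}
Almost surely, for every compact rectangle $\Lambda\subset(0,\infty)\times\R$, the following holds for all small $\delta=2^{-n}$. If $(s,z),(t,z')\in\Lambda$, $|t-s|\le\delta$ and $|z-z'|\le\delta^{2/3}$, then
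\begin{gather}
|G(s,t;z)|\le5\kappa\delta^{3/4}\sqrt{\log(1/\delta)}+\delta,\label{3.8}\\
|G(s,t;z)-G(s,t;z')|\le2\delta^{4/5}.\label{3.9}
\end{gather}
If in addition $s\le t$ and $s,t,z$ are grid points, then
\begin{equation}\label{3.10}
\big|N_t^{s,z}-F_t(z)-u(s,z)^{1/2}G(s,t;z)\big|\le\delta^{4/5}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat countably many rectangles. Near a given one there are $O(\delta^{-11})$ grid triples $(s,t,z)$ with $|t-s|\le\delta$. For each of them, (\ref{3.4}) gives
$$\bP\{|G(s,t;z)|>5\kappa\delta^{3/4}\sqrt{\log(1/\delta)}\}\le2\delta^{25/2}.$$
The left side of (\ref{3.10}) has $L^p$ norm $O(\delta^{5/6})$ for every $p$, by Lemma \ref{L3.3}. By (\ref{3.4}), so does the left side of (\ref{3.9}) when $|z-z'|\le2\delta^{2/3}$. Each therefore exceeds $\delta^{4/5}$ with probability $O(\delta^{p/30})$. The number of grid choices is polynomial in $1/\delta$. Taking $p$ large and using the Borel--Cantelli lemma gives the estimates on the grid. Rounding then gives (\ref{3.8}) and (\ref{3.9}) in general.
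\end{proof}

\begin{proof}[Proof of Theorem \ref{T3.1}]
Fix an outcome for which Lemmas \ref{L2.2} and \ref{L3.4} and the H\"older estimates for $u$ and $G$ hold. By Lemma \ref{L2.3} with $s=t$, we may also assume that $\pi_tw\in\supp Y_t$ for all $w\in\cS$ and all dyadic $t\in(0,\zeta(w)]$. The rest of the argument is deterministic.

Take $w\in\cS$ and a compact interval $I'\subset U(w)$ containing $I$ in its interior. There is $\eta>0$ such that $u(t,y)\ge\eta$ whenever $s\in I'$, $|t-s|\le\eta$ and $|y-w(s)|\le\eta$. Let $\Lambda$ contain all these points. Below, $\delta=2^{-n}$ is small, and the implied constants may depend on the outcome, on $w$ and on $I'$.

Let $s\le t$ be grid points of $I'$ with $t-s\le\delta$. Choose consecutive grid points $z<w(s)\le z'$. In (\ref{2.4}), estimate both bounds by (\ref{3.10}). Replacing $z$ or $z'$ by $w(s)$ changes $F_t$ by $O(\delta^4)$, $G$ by $O(\delta^{4/3})$ and $u^{1/2}$ by $O(\delta^{4/5})$. Hence
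\begin{equation}\label{3.11}
\int_{w(s)}^{w(t)}u(t,y)\dd y=\rho_w(s)^{1/2}G(s,t;w(s))+O(\delta^{4/5}).
\end{equation}
The right side is $O(\delta^{7/10})$ by (\ref{3.8}). By the continuity of $w$, the integrand is at least $\eta$. Thus $w(t)-w(s)=O(\delta^{7/10})$. Applying this to consecutive multiples of $\delta$ and using dyadic chaining, we find that $w$ is H\"older continuous of order $7/10$ on $I'$.

The integrand in (\ref{3.11}) is therefore $\rho_w(s)+O(\delta^{7/50})$. Since $7/10+7/50>4/5$,
\begin{equation}\label{3.12}
w(t)-w(s)=\rho_w(s)^{-1/2}G(s,t;w(s))+O(\delta^{4/5}).
\end{equation}

Now let $r,s,t\in I$ be arbitrary points within distance $\delta$ of one another. By antisymmetry we may assume $s\le t$. Round $s,t$ down to grid points $s',t'$, and apply (\ref{3.12}) to these. We have $|w(s')-w(r)|=O(\delta^{7/10})$, which is less than $\delta^{2/3}$ for small $\delta$. By (\ref{3.9}), replacing the space argument $w(s')$ of $G$ by $w(r)$ costs $O(\delta^{4/5})$. Replacing $\rho_w(s')$ by $\rho_w(r)$ costs $O(\delta^{7/50+7/10})$. Replacing $s',t'$ by $s,t$ on the left side and in the time arguments of $G$ costs $O(\delta^{4/3})$. This proves (\ref{3.5}) for small dyadic $\delta$. The general case follows on increasing $C$.
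\end{proof}

\section{Oscillation at all times}

In this section we prove the conjecture of Burdzy and Le Gall.

\begin{theorem}\label{T4.1}
There is an absolute constant $c>0$ such that, almost surely, for every $w\in\cS$ and every $r\in U(w)$,
\begin{gather}
\limsup_{h\downarrow0}\frac{|w(r+h)-w(r)|}{h^{3/4}}\ge\frac{c}{\sqrt{\rho_w(r)}},\label{4.1}\\
\limsup_{h\downarrow0}\frac{|w(r+h)-w(r)|}{h^{3/4}\sqrt{\log(1/h)}}\le\frac{9\kappa}{\sqrt{\rho_w(r)}},\label{4.2}\\
\lim_{\delta\downarrow0}\frac{\log\sup_{0\le h\le\delta}|w(r+h)-w(r)|}{\log\delta}=\frac34.\label{4.3}
\end{gather}
\end{theorem}

A path is correlated with $G$ and might pass through points where the current is unusually smooth. The next lemma shows that no such points exist.

\begin{lemma}\label{L4.2}
For each $\theta\in(0,1/20]$ there is $c_\theta>0$ with the following property. Almost surely, for every compact rectangle $\Lambda\subset(0,\infty)\times\R$ and all large $n$,
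\begin{equation}\label{4.4}
\inf_{(s,z)\in\Lambda}\ \max_{n\le j\le(1+\theta)n}2^{3j/4}|G(s,s+2^{-j};z)|\ge c_\theta.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(s,z)$ and put $t_j=s+2^{-j}$. The contribution of the times $v\in(t_{j+1},t_j]$ to $G(s,t_j;z)$ is independent of $\cF_{t_{j+1}}$. It is Gaussian with variance
$$\int_0^{2^{-j-1}}\dd v\int k_v(y)^2\dd y=c_0^2\,2^{-3j/2},$$
where $c_0>0$ is an absolute constant. The rest of $G(s,t_j;z)$ is $\cF_{t_{j+1}}$-measurable, and so is $G(s,t_i;z)$ for $i>j$. Choose $c_\theta=2^{-1-9/\theta}c_0$. Then
$$\bP\big\{2^{3j/4}|G(s,t_j;z)|\le2c_\theta\,\big|\,\cF_{t_{j+1}}\big\}\le2c_\theta/c_0=2^{-9/\theta}.$$
There are at least $\theta n$ indices $j$ in (\ref{4.4}). By successive conditioning, the maximum there is at most $2c_\theta$ with probability at most $2^{-9n}$.

For $\delta=2^{-n}$ there are $O(2^{8n})$ grid points $(s,z)$ near $\Lambda$. By the Borel--Cantelli lemma, the maximum exceeds $2c_\theta$ at all of them when $n$ is large. Rounding $(s,z)$ to the grid changes the maximum by $O(\delta^{4/3-3(1+\theta)/4})$, which tends to zero.
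\end{proof}

\begin{proof}[Proof of Theorem \ref{T4.1}]
Work on the event where Theorem \ref{T3.1} and Lemma \ref{L3.4} hold, and where Lemma \ref{L4.2} holds for all rational $\theta$. For $w\in\cS$ and $r\in U(w)$,
$$w(r+h)-w(r)=\rho_w(r)^{-1/2}G(r,r+h;w(r))+O(h^{4/5}),\qquad h\downarrow0.$$
Applying (\ref{4.4}) at $(r,w(r))$ gives (\ref{4.1}) with $c=c_{1/20}$. Applying (\ref{3.8}) with $\delta/2<h\le\delta$ gives (\ref{4.2}), since $5\cdot2^{3/4}<9$. By (\ref{4.4}) again, for all small $\delta$ the supremum in (\ref{4.3}) is at least a positive multiple of $\delta^{3(1+\theta)/4}$. Letting $\theta\downarrow0$ and using (\ref{4.2}), we obtain (\ref{4.3}).
\end{proof}

\section{Local behavior at a fixed time}

A typical path of lifetime $t$ is described by the probability measure
$$\bQ_t(\dd\omega,\dd w)=\mu(1)^{-1}\bP(\dd\omega)Y_t(\omega,\dd w).$$
Let $0<s\le t$, and let $\Psi$ be bounded and $\cF_s\otimes\mathcal B(C_s)$-measurable. Lemma \ref{L2.1}(iii) and a monotone class argument give
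\begin{equation}\label{5.1}
\bQ_t[\Psi(\omega,\pi_sw)]=\mu(1)^{-1}\bE\int\Psi(\omega,w)Y_s(\dd w).
\end{equation}
In particular, for bounded $\cF_s\otimes\mathcal B(\R)$-measurable $f$,
\begin{equation}\label{5.2}
\bQ_t[f(\omega,w(s))]=\mu(1)^{-1}\int\bE[f(\omega,z)u(s,z)]\dd z.
\end{equation}
Thus, under $\bQ_t$, the position $w(s)$ has law $\mu P_s/\mu(1)$, and $\rho_w(s)>0$ almost surely. The following lemma passes from typical paths to all paths.

\begin{lemma}\label{L5.1}
Let $0<s<t$, and let $H\subset\Omega\times C_s$ be a measurable set with $\bQ_t\{(\omega,\pi_sw)\in H\}=1$. Then, for $\bP$-almost every $\omega$, we have $(\omega,\pi_sw)\in H$ for every $w\in\cS$ with $\zeta(w)\ge t$.
\end{lemma}

\begin{proof}
By Lemma \ref{L2.3}, every such $\pi_sw$ is an atom of $\pi_sY_t$.
\end{proof}

Let $(B_h)_{h\in\R}$ be a standard two-sided fractional Brownian motion of index $3/4$.

\begin{theorem}\label{T5.2}
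Let $0<r<t$ and $T>0$. Under $\bQ_t$, as $\delta\downarrow0$,
$$\Big(\delta^{-3/4}\rho_w(r)^{1/2}\big[w(r+\delta h)-w(r)\big]\Big)_{|h|\le T}\ \longrightarrow\ (\kappa B_h)_{|h|\le T}$$
in law in $C([-T,T])$.
\end{theorem}

\begin{proof}
Put $s=r+\delta T$ and $V^z_h=\delta^{-3/4}G(r,r+\delta h;z)$. For each fixed $z$, the process $V^z$ has the law of $\kappa B$. By Theorem \ref{T3.1} with reference time $s$, and by the continuity of $\rho_w$, it suffices to prove that $V^{w(s)}$ converges in law to $\kappa B$.

Let $f$ be a bounded Lipschitz function on $C([-T,T])$ with $\bE f(\kappa B)=0$. By (\ref{5.2}),
$$\bQ_t[f(V^{w(s)})]=\mu(1)^{-1}\int\bE[f(V^z)u(s,z)]\dd z.$$
The measures $\bE[u(s,z)]\dd z=\mu P_s(\dd z)$ are tight as $\delta\downarrow0$. So we need only show that the integrand tends to zero uniformly in $z$.

Let $\tau=\delta^{1/2}$. Write $V^z=V'+V''$, where $V''$ is the contribution of the noise before time $r-\tau$. For small $\delta$, (\ref{3.1}) gives
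$$\bE[(V''_h-V''_{h'})^2]\le C\delta^{1/2}\tau^{-1/2}|h-h'|^2=C\delta^{1/4}|h-h'|^2.$$
As $V''_0=0$, Kolmogorov's criterion yields $\|\sup_h|V''_h|\|_2\to0$. The process $V'$ is independent of $\cF_{r-\tau}$. Using (\ref{2.3}), we get
$$\bE[f(V^z)u(s,z)]=\bE[f(V')]\,\bE[u(r-\tau,z)]+o(1)=o(1),$$
uniformly in $z$.
\end{proof}

\begin{theorem}\label{T5.3}
Fix $r>0$. Almost surely, every $w\in\cS$ with $\zeta(w)>r$ satisfies $\rho_w(r)>0$ and
\begin{equation}\label{5.3}
\limsup_{h\downarrow0}\frac{w(r+h)-w(r)}{h^{3/4}\sqrt{2\log\log(1/h)}}=\frac{\kappa}{\sqrt{\rho_w(r)}}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{L5.1}, applied to all rational $s,t$ with $r<s<t$, it is enough to prove (\ref{5.3}) $\bQ_t$-almost surely for each $t>r$.

For fixed $z$, the process $\Gamma^z_v=\kappa^{-1}e^{3v/4}G(r,r+e^{-v};z)$ is continuous, stationary and Gaussian. It has unit variance and exponentially decaying covariance, and its law does not depend on $z$. Put $v_k=(21/20)^k$, $\delta_k=e^{-v_k}$ and
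$$S_k(z)=(2\log v_k)^{-1/2}\max_{v_k\le v\le v_{k+1}}\Gamma_v^z.$$
Let $\gamma>0$. Borell's inequality \cite[Theorem 2.1.1]{AT}, applied on unit intervals, gives $\bP\{S_k(z)>1+\gamma\}\le Cv_k^{-\gamma}$. By Berman \cite{B}, if a stationary standard Gaussian sequence has covariance $o(1/\log n)$, then the maximum of its first $n$ terms divided by $\sqrt{2\log n}$ tends to one in probability. Hence $\bP\{S_k(z)<1-\gamma\}\to0$.

The function $S_k$ is $\cF_{r+\delta_k}\otimes\mathcal B(\R)$-measurable. For a Borel set $A\subset\R$, $K>0$ and large $k$, (\ref{5.2}), (\ref{2.3}) and the Cauchy--Schwarz inequality give
$$\bQ_t\{S_k(w(r+\delta_k))\in A,\ \|w\|_\infty\le K\}\le C_K\,\bP\{S_k(0)\in A\}^{1/2}.$$
These bounds are summable for $A=(1+\gamma,\infty)$ and tend to zero for $A=(-\infty,1-\gamma)$. Since $K$ and $\gamma$ are arbitrary, $\limsup_kS_k(w(r+\delta_k))=1$ almost surely under $\bQ_t$.

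Now apply Theorem \ref{T3.1} with reference time $r+\delta_k$. Since $4/5-(3/4)(21/20)=1/80$, we have, uniformly for $v\in[v_k,v_{k+1}]$,
$$e^{3v/4}[w(r+e^{-v})-w(r)]=\kappa\rho_w(r+\delta_k)^{-1/2}\,\Gamma_v^{w(r+\delta_k)}+O(\delta_k^{1/80}).$$
On these intervals $\log v/\log v_k\to1$ uniformly, and (\ref{5.3}) follows.
\end{proof}

\section{Variation of reflecting paths}

Our last result shows that a single reflecting path determines the population density along it, on every interval where that density is positive. Let
$$m=\bE|\kappa B_1|^{4/3}=\kappa^{4/3}\,2^{2/3}\pi^{-1/2}\,\Gamma(7/6).$$

\begin{theorem}\label{T6.1}
Almost surely, for every $w\in\cS$ and every compact interval $I\subset U(w)$,
\begin{equation}\label{6.1}
\lim_{n\to\infty}\sum_k\big|w(k2^{-n})-w((k-1)2^{-n})\big|^{4/3}=m\int_I\rho_w(r)^{-2/3}\dd r,
\end{equation}
where the sum is over those $k$ with $[(k-1)2^{-n},k2^{-n}]\subset I$.
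\end{theorem}

We need to decorrelate the increments of a path at different times. The descendants of one ancestor fill an interval, so it will be enough to average in space. Fix $0<a<b$ and $K>0$. Write $\delta=2^{-n}$ and $t_k=k\delta$, and set
$$\xi_k(z)=\Big[\big(\delta^{-3/4}|G(t_{k-1},t_k;z)|\wedge n\big)^{4/3}-m_n\Big]1_{\{|z|\le K\}},$$
where $m_n=\bE[(|\kappa B_1|\wedge n)^{4/3}]$. Then $\bE\xi_k(z)=0$, $|\xi_k|\le n^2$ and $m_n\to m$.

\begin{lemma}\label{L6.2}
Let $A_k=\sup_L|\int_L\xi_k(z)u(t_k,z)\dd z|$, the supremum being over all intervals $L\subset\R$. Then $\|A_k\|_2\le Cn^2\delta^{1/16}$ for $a<t_k\le b$.
\end{lemma}

\begin{proof}
By (\ref{3.3}), the correlation between $G(t_{k-1},t_k;z)$ and $G(t_{k-1},t_k;z')$ is non-negative, and its integral in $z'$ is $\delta^{1/2}/(4\kappa^2)$. For standard jointly Gaussian variables $\chi,\chi'$ with correlation $\varrho$, the Hermite expansion gives $|\mathrm{Cov}(f(\chi),f(\chi'))|\le|\varrho|\,\mathrm{Var}f(\chi)$.

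Divide $[-K,K]$ into equal intervals $L_i$ whose length $\ell$ is comparable to $\delta^{1/4}$, and choose $z_i\in L_i$. The preceding remarks give
$$\Big\|\int_{L_i}\xi_k\Big\|_2\le C(\ell\delta^{1/2})^{1/2}\le C\ell\delta^{1/8}.$$
This integral is bounded by $n^2\ell$, so its $L^4$ norm is at most $Cn\ell\delta^{1/16}$. Any subinterval of $[-K,K]$ consists of some of the $L_i$ and parts of at most two others. Therefore
\begin{align*}
A_k\le{}&\sum_iu(t_k,z_i)\Big|\int_{L_i}\xi_k\Big|+n^2\sum_i\int_{L_i}|u(t_k,z)-u(t_k,z_i)|\dd z\\
&+2n^2\Big(\sum_iX_{t_k}(L_i)^2\Big)^{1/2}.
\end{align*}
By (\ref{2.3}), the first term has $L^2$ norm at most $Cn\delta^{1/16}$, and each of the other two has $L^2$ norm at most $Cn^2\ell^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6.1}]
Take $t>b$ and write $\hat\xi_k=\xi_k(w(t_k))$. Let $a<t_j<t_k\le b$. By (\ref{5.1}),
$$\mu(1)\,\bQ_t[\hat\xi_j\hat\xi_k]=\bE\int\xi_j(w(t_j))\xi_k(w(t_k))Y_{t_k}(\dd w).$$
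Under $Y_{t_k}$, the position $w(t_j)$ takes at most $K_{t_j,t_k}$ values. By Lemma \ref{L2.2}, the paths with a given value contribute the restriction of $X_{t_k}$ to an interval. The inner integral is thus bounded in absolute value by $n^2K_{t_j,t_k}A_k$. It is also bounded by $n^4X_{t_k}(1)$, and hence by the geometric mean of these two bounds. By the Cauchy--Schwarz inequality, (\ref{2.6}) and Lemma \ref{L6.2},
\begin{align*}
|\bQ_t[\hat\xi_j\hat\xi_k]|&\le Cn^3\big(\bE K_{t_j,t_k}\big)^{1/2}\|A_k\|_2^{1/2}\|X_{t_k}(1)\|_2^{1/2}\\
&\le Cn^4\delta^{1/32}(t_k-t_j)^{-1/2}.
\end{align*}
Summing over $j$ and $k$, with the bound $n^4$ on the diagonal, gives
$$\bQ_t\Big[\Big(\delta\sum_{a<t_k\le b}\hat\xi_k\Big)^2\Big]\le Cn^4\delta^{1/32}.$$
This is summable in $n$. Hence $\delta\sum_{a<t_k\le b}\hat\xi_k\to0$ almost surely under $\bQ_t$, for every integer $K$. Choose $K>\|w\|_\infty$. By (\ref{3.8}), the truncation at level $n$ in $\xi_k$ has no effect for large $n$. Consequently, $\bQ_t$-almost surely,
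\begin{equation}\label{6.2}
\sum_{a<t_k\le b}|G(t_{k-1},t_k;w(t_k))|^{4/3}\longrightarrow m(b-a).
\end{equation}

By Lemma \ref{L5.1}, almost surely (\ref{6.2}) holds for every $w\in\cS$ and all rational $0<a<b<\zeta(w)$. The measures that put mass $|G(t_{k-1},t_k;w(t_k))|^{4/3}$ at $t_k$ therefore converge vaguely on $(0,\zeta(w))$ to $m$ times Lebesgue measure. Since $\rho_w^{-2/3}$ is continuous near $I$,
$$\sum_{k:\,[t_{k-1},t_k]\subset I}\big|\rho_w(t_k)^{-1/2}G(t_{k-1},t_k;w(t_k))\big|^{4/3}\longrightarrow m\int_I\rho_w(r)^{-2/3}\dd r.$$
By Theorem \ref{T3.1}, each expression inside the absolute value differs from $w(t_k)-w(t_{k-1})$ by $O(\delta^{4/5})$. There are $O(1/\delta)$ terms, so the vector of errors has $\ell^{4/3}$ norm $O(\delta^{1/20})$. Minkowski's inequality now gives (\ref{6.1}).
\end{proof}

\end{document}
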